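# The star Steiner ratio in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given finitely many points in $\mathbb R^d$, compare the smallest sum of distances from one of the points with the smallest sum of distances from an arbitrary point. Fekete and Meijer conjectured that the worst ratio is $4/\pi$ in the plane and $4/3$ in space. We prove this conjecture and both of its strengthenings by Dumitrescu, Tóth and Xu. In $\mathbb R^d$ the worst ratio is the mean distance between two points of the unit sphere. For $n$ points in the plane it is $\frac2n\cot\frac{\pi}{2n}$, attained only by the regular $n$-gon. The results also hold with arbitrary positive weights.

## 1. Introduction

Let $X=\{x_1,\dots,x_n\}\subset\mathbb R^d$ consist of $n\ge2$ distinct points with weights $\mu_i>0$. Put
$$F(y)=\sum_i\mu_i|y-x_i|,\qquad R(X)=\frac{\min_jF(x_j)}{\min_{y\in\mathbb R^d}F(y)}.$$
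A minimizer of $F$ is a *Weber point*, or geometric median. With unit weights, the numerator is the length of the minimum star and the denominator is the length of the minimum Steiner star. Let $\rho_d(n)$ be the supremum of $R$ over sets of $n$ points with unit weights. The *star Steiner ratio* is $\rho_d=\sup_n\rho_d(n)$. It measures the cost of requiring a facility, or a cluster center, to be one of the data points.

Define
$$g_n=\frac2n\cot\frac\pi{2n},\qquad c_d=\frac{2^{d-1}\Gamma(d/2)^2}{\sqrt\pi\,\Gamma(d-\frac12)}.$$
The number $g_n$ is the ratio for the regular $n$-gon, and it increases strictly to $4/\pi$. The number $c_d$ is the mean distance between two independent uniform points of $S^{d-1}$. Thus $c_2=4/\pi$, $c_3=4/3$ and $c_4=64/(15\pi)$.

### Previous results

Fekete and Meijer [FM] proved $\rho_d\le\sqrt2$ and conjectured that $\rho_2=4/\pi$ and $\rho_3=4/3$. Dumitrescu and Tóth [DT] proved $\rho_2\le1.3999$. They also proved $R\le g_n$ in the plane when the points are equidistant from the Weber point, or are seen from it at equally spaced angles. Dumitrescu, Tóth and Xu [DTX] proved
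$$c_d\le\rho_d\le\frac{2\sqrt2-c_d}{1+\sqrt2-c_d},$$
which gives $\rho_2<1.3631$ and $\rho_3<1.3833$. They conjectured that $\rho_2(n)=g_n$ for all $n$ and that $\rho_d=c_d$ for all $d\ge 2$ [DTX, Conjectures 1 and 2].

An abstract by Jung [J] credits Ismailescu and Park with $\rho_2\le1.3546$ and announces $\rho_2\le4/3$. To my knowledge these are the best previous bounds, and $\rho_d$ was not known for any $d\ge2$.

### New results

**Theorem 1.** *Let $X$ be a weighted set of $n\ge2$ points in $\mathbb R^d$, where $d\ge2$.*

*(a) We have $R(X)<c_d$, and $\rho_d=c_d$.*

*(b) If $d=2$, then $R(X)\le g_n$. For $n\ge3$, equality holds exactly when $X$ is the vertex set of a regular $n$-gon and the weights are equal. In particular, $\rho_2(n)=g_n$.*

This settles all three conjectures. Repeated points are covered by the weights.

The theorem follows from a comparison that does not depend on the dimension. Fix $o\notin X$. Adapting the terminology of Schwartz [S], call the list of unit vectors $u_i=(x_i-o)/|x_i-o|$ the *sunburst* of $X$ at $o$. Define
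$$\Lambda(u)=\max\Big\{\sum_{i,j}p_ip_j|u_i-u_j|\ :\ p_i\ge0,\ \sum_ip_i=1\Big\}.$$

**Theorem 2.** *Let $n\ge3$, let $o\notin X$, and put $R_o=\min_jF(x_j)/F(o)$. If $R_o\ge\min(g_n,5/4)$, then*
$$R_o\le\Lambda(u).$$
*If equality holds, some subset $S$ of $X$ lies on a sphere centered at $o$ and has a sunburst $u_S$ with $\Lambda(u_S)=R_o$.*

Some lower bound on $R_o$ is necessary, since $\Lambda(u)=0$ when $X$ lies on a single ray from $o$.

### The method

The sunburst viewpoint comes from Schwartz's correspondence between equiangular and equilateral polygons [S]. He views a polygon from its *balance point*, where the unit vectors to the vertices sum to zero. He keeps only the resulting sunburst and reads it as the edge data of a second polygon. This lets him transfer the Lorentzian area form of Thurston and Bavard–Ghys [BG] from one class of polygons to the other.

The balance point is the Weber point, so the same passage is available here. In the plane, $\Lambda(u)$ is the maximum of an area form at fixed perimeter (Lemma 4). Theorem 2 therefore reduces Theorem 1(b) to the isoperimetric inequality for polygons.

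To prove Theorem 2 we use the distance matrix, a Lorentzian form that specializes to this area form for concyclic points. Linear programming supplies two points of the associated hyperbolic space, and inversion about $o$ exchanges them. Their midpoint provides the weights that we put on the sunburst.

The proof does not rely on any theorem of [S], and it works for any center $o$. Radial projection from the Weber point was also used in [DTX], where its effect was estimated by the triangle inequality. Theorem 2 removes the loss in that step.

## 2. Distance forms and sunbursts

The facts in this section are classical; see [Sch, Bj, FT]. Write $\mathbf 1$ for the all-ones vector and $\delta_i$ for the standard basis vectors.

Crofton's formula states that
$$|x-y|=\int(1_\Pi(x)-1_\Pi(y))^2\,d\lambda(\Pi),$$
where $\lambda$ is the suitably normalized invariant measure on half-spaces $\Pi$. Hence every compactly supported signed measure $\nu$ of total mass zero satisfies
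$$\iint|x-y|\,d\nu(x)\,d\nu(y)=-2\int\nu(\Pi)^2\,d\lambda(\Pi).\tag{1}$$

Let $D_{ij}=|x_i-x_j|$ be the distance matrix of $m\ge2$ distinct points. Grouping half-spaces by the points they contain gives numbers $\lambda_s\ge0$, indexed by the nonconstant $s\in\{0,1\}^m$, with
$$D_{ij}=\sum_s\lambda_s(s_i-s_j)^2.$$
If $\xi\cdot\mathbf 1=0$, expanding the square gives
$$(D\xi)_i=\sum_s\lambda_s(1-2s_i)(\xi\cdot s),\qquad \xi^TD\xi=-2\sum_s\lambda_s(\xi\cdot s)^2.\tag{2}$$

**Lemma 3.** *The matrix $D$ has signature $(1,m-1)$. In particular, it is invertible.*

*Proof.* Suppose $\xi\ne0$ and $\xi\cdot\mathbf 1=0$. A set of half-spaces of positive measure contains exactly one point of the support of $\xi$, namely a chosen extreme point. So $\xi^TD\xi<0$ by (1). On the other hand, $\mathbf 1^TD\mathbf 1>0$. ∎

**Lemma 4.** *Let $u_1,\dots,u_n\in S^{d-1}$, where $n,d\ge2$. Then $\Lambda(u)<c_d$. If $d=2$, then $\Lambda(u)\le g_n$, with equality exactly when the $u_i$ are the vertices of a regular $n$-gon.*

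*Proof.* Let $p$ be a probability vector. Apply (1) to the difference between the measure with masses $p_i$ at $u_i$ and the uniform probability measure on the sphere. The left side is $\sum p_ip_j|u_i-u_j|-c_d$. The right side is negative, as one sees from small caps containing no $u_i$. This proves the first claim.

In the plane, write $u_j=(\cos\varphi_j,\sin\varphi_j)$. Let $Z$ be the Minkowski sum of the segments of length $p_j$ and direction $\varphi_j/2$. It has at most $2n$ sides, perimeter $2$, and area
$$\sum_{i<j}p_ip_j\Big|\sin\frac{\varphi_i-\varphi_j}2\Big|=\frac14\sum_{i,j}p_ip_j|u_i-u_j|.$$
By the polygonal isoperimetric inequality, this area is at most $\frac1{2n}\cot\frac\pi{2n}$, with equality only for the regular $2n$-gon. Finally, $Z$ is a regular $2n$-gon exactly when all $p_j=1/n$ and the $u_j$ are equally spaced. ∎

In particular, $g_n<c_d$ for all $n,d\ge2$.

## 3. Reduction to an equalized configuration

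Put $o$ at the origin and let $r_i=|x_i|>0$. Call a configuration of at least two points *equalized* if there are vectors $\alpha,\beta$ with strictly positive entries such that
$$D\alpha=\mathbf 1,\qquad D\beta=r.\tag{3}$$
Then $\alpha\cdot r=\alpha^TD\beta=\beta\cdot\mathbf 1$. Denote this number by $b$, and call $v=1/b$ the *value* of the configuration.

The next argument is in the spirit of Kaplansky's analysis of completely mixed games [K].

**Lemma 5.** *Some subset of $X$ is equalized and has value $v\ge R_o$.*

*Proof.* For $S\subset X$ with $|S|\ge2$, consider the linear program
$$b(S)=\min\{\alpha\cdot r_S:\ \alpha\ge0,\ D_S\alpha\ge\mathbf 1\}.$$
It is feasible, and its minimum is attained and positive. The vector $\mu/\min_jF(x_j)$ shows that $b(X)\le1/R_o$. Choose $S$ minimizing $b(S)$, and among such sets choose one of least cardinality. We drop the subscript $S$.

Every optimal $\alpha$ is strictly positive. Indeed, its support $S'$ has at least two elements because $D$ has zero diagonal. The restriction of $\alpha$ is feasible for $S'$, so $b(S')\le b(S)$. Hence $S'=S$.

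Fix an optimal $\alpha$. Let $\beta$ be optimal for the dual program
$$\max\{\beta\cdot\mathbf 1:\ \beta\ge0,\ D\beta\le r\}.$$
Complementary slackness gives $D\beta=r$.

Suppose $\beta_j=0$ for some $j$. The nonzero vector $\xi=D^{-1}\delta_j$ satisfies $\xi\cdot r=\beta_j=0$, so it has a negative entry. Increase $t$ from $0$ until a coordinate of $\alpha+t\xi$ first vanishes. The resulting vector is feasible and optimal but not strictly positive, which is a contradiction.

Thus $\beta>0$, and complementary slackness gives $D\alpha=\mathbf 1$. The value is $1/b(S)\ge R_o$. ∎

**Proposition 6.** *Let $n\ge3$. Suppose an equalized configuration has at most $n$ points, sunburst $u$, and value $v\ge\min(g_n,5/4)$. Then $v\le\Lambda(u)$. The inequality is strict unless all the $r_i$ are equal.*

Theorem 2 follows, including its equality statement, because the subset $S$ from Lemma 5 satisfies
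$$R_o\le v\le\Lambda(u_S)\le\Lambda(u).$$

## 4. Proof of Proposition 6

Throughout this section $v\ge g_3=2/\sqrt3$.

### 4.1. Symmetric coordinates

Dilating the configuration by $t$ divides $\alpha$ by $t$, multiplies $r$ by $t$, and fixes $\beta$, $v$ and $u$. We may therefore assume
$$\alpha\cdot\mathbf 1=\beta\cdot r=:a,\qquad\alpha\cdot r=\beta\cdot\mathbf 1=b.\tag{4}$$
Now $\alpha^TD\alpha=\beta^TD\beta=a>0$. So $\alpha+\beta$ represents the midpoint of $\alpha$ and $\beta$ in the hyperbolic space of $D$.

Define
$$z_i=\frac{r_i-1}{r_i+1}\in(-1,1),\qquad K_{ij}=(1-z_i)(1-z_j)D_{ij},$$
$$\sigma_i=\frac{\alpha_i+\beta_i}{(a+b)(1-z_i)},\qquad\eta_i=\frac{\beta_i-\alpha_i}{2(1-z_i)},$$
$$M=\frac2{a+b},\qquad e=\frac{b-a}2,\qquad\varepsilon=eM=\frac{b-a}{b+a}<1.$$
Since $1/(1-z_i)=(r_i+1)/2$ and $z_i/(1-z_i)=(r_i-1)/2$, equations (3) and (4) give
$$\sigma\cdot\mathbf 1=1,\qquad\sigma\cdot z=0,\qquad K\sigma=M\mathbf 1,\tag{5}$$
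$$\eta\cdot\mathbf 1=0,\qquad\eta\cdot z=-e,\qquad K\eta=z.\tag{6}$$
Also,
$$M=v(1+\varepsilon),\qquad aM=1-\varepsilon.\tag{7}$$

The matrix $K$ is congruent to $D$, so it has Lorentzian signature. We have $\sigma^TK\sigma=M>0$, and the $K$-orthogonal complement of $\sigma$ is $\{\xi:\xi\cdot\mathbf 1=0\}$. Hence $-K$ is positive definite on this hyperplane. In particular, $e=-\eta^TK\eta\ge0$.

If $e=0$, then $\eta=0$ and $z=0$. All radii equal $1$, so $K_{ij}=|u_i-u_j|$ and
$$v=M=\sigma^TK\sigma\le\Lambda(u).$$
**From now on assume $e>0$.** We must prove $v<\Lambda(u)$.

Let $\mathbb E$ denote expectation over independent indices $i,j$, each with law $\sigma$. We abbreviate $z_i,z_j$ to $z,z'$ and omit matrix indices. All products inside an expectation are entrywise. By (5),
$$\mathbb Ez=0,\qquad \mathbb E[f(z)K]=M\,\mathbb Ef(z)\quad\text{for every function }f.$$
Put
$$V=\mathbb Ez^2\in(0,1),\qquad\kappa=V/e,\qquad\theta=V/\varepsilon=\kappa/M.$$

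### 4.2. Comparison with the sunburst

Define
$$H_{ij}=\sqrt{(1-z_i^2)(1-z_j^2)}\;|u_i-u_j|,\qquad
\omega_{ij}=\frac{(z_i-z_j)^2}{2eK_{ij}}\quad(i\ne j),\qquad\omega_{ii}=0.$$
We have $(1-z_i)^2r_i=1-z_i^2$ and
$$(1-z_i)(1-z_j)(r_i-r_j)=2(z_i-z_j).\tag{8}$$
So the identity $D_{ij}^2=(r_i-r_j)^2+r_ir_j|u_i-u_j|^2$ becomes
$$K_{ij}^2=4(z_i-z_j)^2+H_{ij}^2.\tag{9}$$

Since $r=D\beta$ and $\beta>0$, the triangle inequality gives $|r_i-r_j|\le bD_{ij}$. By (8),
$$4(z_i-z_j)^2\le b^2K_{ij}^2\le\tfrac34K_{ij}^2.$$
Hence $H_{ij}\ge K_{ij}/2$. For $i\neq j$ it follows that
$$K_{ij}-H_{ij}=\frac{8e\,\omega_{ij}K_{ij}}{K_{ij}+H_{ij}}\le\frac{16}3e\,\omega_{ij}.$$
On the other hand, the definition of $\Lambda$, applied to weights proportional to $\sigma_i\sqrt{1-z_i^2}$, gives
$$\mathbb EH\le\Lambda(u)\big(\mathbb E\sqrt{1-z^2}\big)^2\le\Lambda(u)(1-V).$$
Combining the last two estimates,
$$\Lambda(u)(1-V)\ge M-\tfrac{16}3e\,\mathbb E\omega.\tag{10}$$

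We shall prove
$$\mathbb E\omega<\tfrac3{16}\,v(M+\kappa).\tag{11}$$
This suffices: by (7), the right side of (10) then exceeds $M-v\varepsilon-vV=v(1-V)$.

### 4.3. Moment estimates

By (6) and the Cauchy–Schwarz inequality for $-K$,
$$(\xi\cdot z)^2\le e\,(-\xi^TK\xi)\qquad\text{whenever }\xi\cdot\mathbf 1=0.$$
Apply this to $\xi=\delta_i-\delta_j$, to $\xi=\delta_i-\sigma$, and to $\xi=(\sigma_iz_i)_i$. The three results are
$$0\le\omega_{ij}\le1,\qquad z_i^2\le\varepsilon,\qquad J:=-\mathbb E[zz'K]\ge V^2/e=\kappa V.\tag{12}$$
In particular, $\theta\le1$.

Next, $\mathbb E(z-z')^2=2V$ and $\mathbb E[(z-z')^2K]=2MV+2J$. Therefore
$$\mathbb E[\omega K]=\kappa,\qquad\mathbb E[\omega K^2]\ge M\kappa+\kappa^2.\tag{13}$$

Expanding $|u_i-u_j|^2=2-2u_i\cdot u_j$ gives
$$\mathbb EH^2=2(1-V)^2-2\Big|\sum_i\sigma_i(1-z_i^2)u_i\Big|^2.$$
So (9) yields
$$\mathbb EK^2\le8V+2(1-V)^2=2(1+\theta\varepsilon)^2.\tag{14}$$

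The random variables $1$ and $zz'/V$ are orthonormal. Bessel's inequality and (12) give
$$\mathbb EK^2\ge M^2+(J/V)^2\ge M^2(1+\theta^2).$$
Combine this with (14). Using first $1+\theta\varepsilon\le1+\varepsilon$, and then $(1+\theta\varepsilon)^2\le(1+\theta^2)(1+\varepsilon^2)$, we obtain
$$v^2(1+\theta^2)\le2,\qquad v^2(1+\varepsilon)^2=M^2\le2(1+\varepsilon^2).\tag{15}$$

### 4.4. An averaged bound for $\omega$

The next lemma improves $\omega\le1$ by nearly a factor of two on average, when $\varepsilon$ is small.

**Lemma 7.** *If $Q$ is a positive semidefinite matrix with nonnegative entries, then*
$$\mathbb E[\omega Q]\le\frac{1+\varepsilon}{2(1-\varepsilon)}\,\mathbb EQ.$$

*Proof.* Let $\xi=\beta-(b/a)\alpha$. Then $\xi\cdot\mathbf 1=0$ and $D\xi=r-(b/a)\mathbf 1$. By (4) and (7),
$$T:=-\xi^TD\xi=\frac{b^2-a^2}a=\frac{4e}{1-\varepsilon}.$$
By (2), the numbers $q_s=2\lambda_s(\xi\cdot s)^2/T$ form a probability distribution. Put
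$$P_{ij}=\sum_sq_s(s_i-s_j)^2.$$
Use (2) again, and apply Cauchy–Schwarz to the terms with $s_i\ne s_j$. This gives
$$(r_i-r_j)^2=4\Big(\sum_s\lambda_s(s_i-s_j)(\xi\cdot s)\Big)^2\le2TD_{ij}P_{ij}.$$
By (8), it follows that
$$\omega_{ij}\le\frac{(1-z_i)(1-z_j)P_{ij}}{1-\varepsilon}.$$

For each $s$ we have $(s_i-s_j)^2=\frac12-\frac12(1-2s_i)(1-2s_j)$. Since $Q$ is positive semidefinite,
$$\mathbb E\big[(1-z)(1-z')(s_i-s_j)^2Q\big]\le\tfrac12\mathbb E\big[(1-z)(1-z')Q\big].$$
Average over $s$ with weights $q_s$. Since the entries of $Q$ are nonnegative, we obtain
$$\mathbb E[\omega Q]\le\frac{\mathbb E[(1-z)(1-z')Q]}{2(1-\varepsilon)}.\tag{16}$$

Now invert the configuration by setting $x_i^*=x_i/r_i^2$. Then $r_i^*=1/r_i$ and $D_{ij}^*=D_{ij}/(r_ir_j)$. The inverted configuration is equalized by
$$\alpha_i^*=r_i\beta_i,\qquad\beta_i^*=r_i\alpha_i,$$
and it satisfies (4) with the same $a$ and $b$. We have $z^*=-z$. Because $(1+z_i)/r_i=1-z_i$, the quantities $K$, $\sigma$ and $\omega$ are unchanged.

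Thus (16) also holds with $(1+z)(1+z')$ in place of $(1-z)(1-z')$. Averaging the two inequalities gives
$$\mathbb E[\omega Q]\le\frac{\mathbb E[(1+zz')Q]}{2(1-\varepsilon)}.$$
Finally, $zz'\le\varepsilon$ by (12). ∎

### 4.5. Proof of (11)

Set
$$Q_{ij}=(1.6-K_{ij})^2,\qquad B=\mathbb E[\omega Q],\qquad\Phi(t)=0.48t^2-(1.6-0.74t)^2,$$
where the decimals are exact. The function $\Phi$ is increasing on $[0,2]$, and $v\le\sqrt2$ by (15).

**Lemma 8.** $B<\Phi(v)$.

*Proof.* By (7) and (14),
$$\mathbb EQ\le4.56-3.2v-\varepsilon\,(3.2v-4\theta-2\theta^2\varepsilon).\tag{17}$$

*Case 1: $v\ge5/4$.* The first inequality in (15) gives $\theta^2\le0.28$, so $\theta<0.53$. The second gives $(1-7\varepsilon)(7-\varepsilon)\ge0$. Hence $\varepsilon\le1/7$, and then (15) gives $M\le10/7<1.6$.

The matrix $M\mathbf 1\mathbf 1^T-K$ annihilates $\sigma$ and is positive definite on $\{\xi:\xi\cdot\mathbf 1=0\}$. It is therefore positive semidefinite, and so is $1.6\,\mathbf 1\mathbf 1^T-K$. By the Schur product theorem, $Q$ is positive semidefinite.

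The bracket in (17) is at least $4-2.12-0.08=1.8$. Thus
$$\mathbb EQ\le0.56-1.8\varepsilon\le0.56(1-2\varepsilon)\le0.56\,\frac{1-\varepsilon}{1+\varepsilon}.$$
Lemma 7 now gives
$$B\le0.28<0.294375=\Phi(5/4)\le\Phi(v).$$

*Case 2: $g_n\le v<5/4$.* Since $g_7=1.2517\ldots$, we have $3\le n\le6$. As $v^2\ge4/3$, (15) gives $\theta^2\le1/2$ and $4\varepsilon\le1+\varepsilon^2<2$. The bracket in (17) is therefore at least $3.68-2.83-0.5>0$.

The event $i=j$ has probability $\sum\sigma_i^2\ge1/n$. On this event $\omega=0$ and $Q=2.56$. Elsewhere $\omega\le1$. Hence
$$B\le\mathbb EQ-\frac{2.56}n\le4.56-3.2v-\frac{2.56}n.$$
We have $g_3=1.1547\ldots$, $g_4=1.2071\ldots$ and $g_6>g_5=1.2310\ldots$. These values give the following bounds.

| $n$ | lower bound for $v$ | upper bound for $B$ | lower bound for $\Phi(v)$ |
|---|---|---|---|
| 3 | 1.15 | 0.027 | 0.073 |
| 4 | 1.20 | 0.080 | 0.184 |
| 5, 6 | 1.23 | 0.198 | 0.250 |

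In each row $B<\Phi(v)$. ∎

To finish, expand $B=2.56\,\mathbb E\omega-3.2\,\mathbb E[\omega K]+\mathbb E[\omega K^2]$. Using (13), the inequality $M\ge v$, and Lemma 8, we get
$$\begin{aligned}
2.56\,\mathbb E\omega&\le B+(3.2-v)\kappa-\kappa^2\\
&=B+0.48v\kappa+2(1.6-0.74v)\kappa-\kappa^2\\
&\le B+0.48v\kappa+(1.6-0.74v)^2\\
&<0.48\,v(v+\kappa)\\
&\le0.48\,v(M+\kappa).
\end{aligned}$$
Since $0.48/2.56=3/16$, this is (11). Proposition 6 and Theorem 2 are proved. ∎

## 5. Proof of Theorem 1

**Upper bounds.** If $X$ contains a Weber point, then $R(X)=1$. This always happens for $n=2$, where a point of larger or equal weight is a Weber point and $g_2=1$.

Otherwise $n\ge3$, and we take a Weber point $o\notin X$. Then $R(X)=R_o$. By Theorem 2, either $R(X)<g_n$ or $R(X)\le\Lambda(u)$. Lemma 4 now gives $R(X)<c_d$, and $R(X)\le g_n$ when $d=2$.

**Sharpness in (a).** This is the construction of [FM, DTX]. Take finite subsets of $S^{d-1}$ whose normalized counting measures converge weakly to the uniform measure. The functions $F/n$ converge uniformly on the closed unit ball to the mean distance to the sphere. That limit equals $c_d$ on the sphere and $1$ at the origin. Hence $\liminf R\ge c_d$, and $\rho_d=c_d$.

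**Equality in (b).** The regular $n$-gon with equal weights has its Weber point at the center and has ratio $g_n$.

Conversely, suppose $n\ge3$ and $R(X)=g_n>1$. Then a Weber point $o$ lies outside $X$, and equality holds in Theorem 2. So some $S\subset X$ lies on a circle centered at $o$ and satisfies $\Lambda(u_S)=g_n$. By Lemma 4 and the strict monotonicity of $g_n$, we have $S=X$, and $X$ is a regular $n$-gon centered at $o$.

Normalize its radius and its total weight to $1$. The average of the numbers $F(x_j)$ is $g_n$ for every choice of weights. Their minimum is also $g_n$, so $D\mu=g_n\mathbf 1$. Equal weights solve this equation, and $D$ is invertible. Hence the weights are equal. ∎

## 6. Two consequences

**Corollary 9.** *Let $d\ge2$ and $k\ge1$. In the Euclidean $k$-median problem in $\mathbb R^d$, requiring the centers to be input points multiplies the optimal cost by at most $c_d$. This constant is best possible for every $k$.*

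*Proof.* Apply Theorem 1(a) to each cluster of an optimal unrestricted solution. For sharpness, take $k$ widely separated translates of a nearly extremal set. An optimal restricted solution must place one center in each translate. ∎

Let $\eta_d$ be the supremum, over sets of even cardinality in $\mathbb R^d$, of the length of the minimum star divided by the length of the maximum matching. Fekete and Meijer [FM] proved that the minimum Steiner star is at most $2/\sqrt3$ times the maximum matching in the plane, and at most $\sqrt2$ times it in space. Multiplying by the constants of Theorem 1 gives the following.

**Corollary 10.** *We have*
$$\eta_2\le\frac8{\pi\sqrt3}<1.4703,\qquad\eta_3\le\frac{4\sqrt2}3<1.8857.$$

The bounds in [DTX] are $1.5739$ and $1.9562$, and the result announced in [J] would give $\eta_2<1.5397$. We do not claim that Corollary 10 is sharp.
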